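\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Msc}{\mathcal M_{\mathrm{sc}}}
\newcommand{\Pinv}{\mathcal P_{\mathrm{inv}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Point perturbations on spheres and Zoll manifolds]{Semiclassical measures of point perturbations of the Laplacian on spheres and Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

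\begin{document}

\begin{abstract}
We determine all semiclassical measures of the Laplacian on $\Sp^2$ and $\Sp^3$ perturbed by finitely many point scatterers. Verdasco showed that two antipodal scatterers with energy-dependent coupling produce measures that are not invariant under the geodesic flow. The full set turns out to involve an arbitrary square-integrable function for each antipodal pair. For a fixed operator the answer depends on the dimension: invariance holds on every closed surface, while on $\Sp^3$ it already fails for two ordinary delta potentials. We also answer Verdasco's question about Zoll manifolds, by giving a necessary and sufficient geometric condition for the existence of non-invariant measures. The main tool is a description of semiclassical measures near a scatterer that holds on every closed manifold of dimension two or three.
\end{abstract}

\maketitle

\section{Introduction}

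Let $M$ be a closed connected Riemannian manifold and $\Delta\ge0$ its Laplacian. The way in which an eigenfunction $u$ of eigenvalue $\lambda^2=h^{-2}$ fills phase space is recorded by its Wigner distribution
\[
a\longmapsto \ip{\Op_h(a)u}{u},\qquad a\in C_c^\infty(T^*M).
\]
The limits of these distributions, for $\|u\|=1$ and $\lambda\to\infty$, are the semiclassical defect measures. For $\Delta$ plus a smooth potential they lie in the set $\Pinv$ of probability measures on $S^*M$ invariant under the geodesic flow $\phi_t$. On the round sphere every element of $\Pinv$ occurs for $\Delta$ \cite{JZ,Ma}, and a smooth potential typically removes some of them \cite{MR}.

This paper concerns point-perturbations. Let $d=\dim M\in\{2,3\}$ and let $Q\subset M$ be finite. A point-perturbation $\Delta_L$ on $Q$ is a self-adjoint extension of $\Delta|_{C_c^\infty(M\setminus Q)}$. Near $q\in Q$, with $r_q=d(\cdot,q)$, the functions in its domain have an expansion
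\begin{equation}\label{expansion}
u=\beta_q\,G_0(r_q)+\alpha_q+o(1),\qquad
G_0(r)=\begin{cases}-\frac1{2\pi}\log r,&d=2,\\ \frac1{4\pi r},&d=3,\end{cases}
\end{equation}
and the extension is specified by a Lagrangian subspace $L$ of pairs $(\beta,\alpha)\in\CC^Q\times\CC^Q$. We call $\Delta_L$ \emph{local} if $L$ is given by one real linear relation between $\alpha_q$ and $\beta_q$ at each $q$; these are the ordinary delta potentials. For a Hermitian matrix $B$ on $\CC^Q$, we write $\Delta_B$ for the extension $\alpha=B\beta$. The $\Delta_B$ form an open dense set of extensions.

Given a sequence $(\Delta_{L_n})$, let $\Msc(\Delta_{L_n})$ be the set of accumulation points of the Wigner distributions of all sequences $(u_n)$ with
\begin{equation}\label{eigen}
\Delta_{L_n}u_n=\lambda_n^2u_n,\qquad \|u_n\|=1,\qquad \lambda_n=h_n^{-1}\to\infty .
\end{equation}
For a constant sequence we write $\Msc(\Delta_L)$.

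Verdasco \cite[Theorem 1.1]{V1} proved that $\Msc(\Delta_{L_n})=\Pinv$ on $\Sp^d$ when $Q$ has no antipodal pair. When it has one, he constructed sequences $(L_n)$ with $\Pinv\subsetneq\Msc(\Delta_{L_n})$. This leaves three questions: which measures occur, whether a single operator can break invariance, and what happens on Zoll manifolds. The last one is raised in the introduction of \cite{V1}. We answer all three.

On $\Sp^d$, write
\[
Q=\{\pm q_1,\dots,\pm q_K,\ q_{K+1},\dots,q_m\},\qquad q_i\ne\pm q_j\ \text{ for } i\neq j .
\]
Let $d\omega$ be the uniform probability measure on a fibre $S_q^*M$. For a function $f$ on $S^*_{q_j}\Sp^d$, define measures on the outgoing and incoming half-geodesics at $q_j$ by
\[
\int a\,d(f\nu_j^\pm)=\int_{S^*_{q_j}\Sp^d}\int_0^\pi a(\phi_{\pm t}\omega)\,f(\omega)\,dt\,d\omega ,
\]
and put $\nu_j=\nu_j^++\nu_j^-$. Let $\mathcal P_Q$ be the set of probability measures of the form
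\begin{equation}\label{form}
\mu=\mu_0+\sum_{j=1}^K\Big((f_j+b_j)^2\,\nu_j^++(f_j-b_j)^2\,\nu_j^-\Big),
\end{equation}
where $\mu_0\ge0$ is an invariant measure on $S^*\Sp^d$, $f_j\in L^2(S^*_{q_j}\Sp^d;\R)$, and $b_j\ge0$ are constants. Let $\mathcal P_Q^0$ be the subset obtained by requiring $\int f_j\,d\omega=0$ for all $j$.

\begin{Theorem}\label{thm:main}
Let $d=2,3$ and let $Q\subset\Sp^d$ be finite.
\begin{enumerate}
\item Every sequence of point-perturbations on $Q$ satisfies $\Msc(\Delta_{L_n})\subseteq\mathcal P_Q$, and there is a sequence for which equality holds.
\item Every sequence of local point-perturbations on $Q$ satisfies $\Msc(\Delta_{L_n})\subseteq\mathcal P^0_Q$, and there is a local sequence for which equality holds.
\end{enumerate}
\end{Theorem}

\begin{Remark}
If $K=0$, then $\mathcal P_Q=\Pinv$. The measures constructed in \cite{V1} form a finite-dimensional family, with constant $f_j$. The jump of the density of \eqref{form} at $q_j$ is $4b_jf_j$. So for $K\ge1$ the set $\mathcal P_Q$ is strictly larger than the convex hull of that family and $\Pinv$.
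\end{Remark}

Theorem \ref{thm:main} follows from Theorem \ref{thm:exact}, which expresses $\Msc(\Delta_{L_n})$ exactly, for any given sequence, through linear systems in $2m$ unknowns. For a fixed operator it has the following consequences. For an integer $k$, define $\iota_k:\CC^K\to\CC^Q$ by $(\iota_kv)_{q_j}=v_j$ and $(\iota_kv)_{-q_j}=(-1)^kv_j$ for $j\le K$, the other entries being zero. Let $C_k$ be the $K\times K$ matrix with zero diagonal and off-diagonal entries $\cos(k\,d(q_i,q_j))/\sin d(q_i,q_j)$. Set
\[
D_k=2\pi\,\iota_k^*B\iota_k-C_k ,
\]
and let $\mathcal N_B$ be the set of limits of sequences $v^{(i)}\in\ker D_{k_i}$ with $k_i\to\infty$.

\begin{Theorem}\label{thm:fixed}
Let $Q\subset\Sp^d$ be finite.
\begin{enumerate}
\item If $d=2$, then $\Msc(\Delta_L)=\Pinv$ for every $L$.
\item If $d=3$, then $\Msc(\Delta_B)$ consists of the probability measures \eqref{form} with $\int f_j\,d\omega=0$ and $b_j=|v_j|$ for all $j$, for some $v\in\mathcal N_B$. In particular, $\Delta_B$ has a non-invariant measure if and only if $\ker D_k\ne0$ for infinitely many $k$.
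\item If $d=3$ and $K\ge1$, there is an $L$ with $\Msc(\Delta_L)=\mathcal P_{\{q_1,-q_1\}}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Let $d=3$, $K=1$ and $B$ be diagonal. Then $\Msc(\Delta_B)=\mathcal P^0_Q$ if the entries of $B$ at $q_1$ and $-q_1$ add up to zero, and $\Msc(\Delta_B)=\Pinv$ otherwise. For instance, take $Q=\{\pm q\}$, $B=0$, and polar coordinates $(r,\theta)\in(0,\pi)\times\Sp^2$ at $q$. For each integer $k\geq 1$,
\[
\frac{\cos kr}{\sin r}+\frac{\theta_1}{k}\,\partial_r\frac{\sin kr}{\sin r}=(1+\theta_1)\frac{\cos kr}{\sin r}+o_{L^2}(1)
\]
is an eigenfunction of $\Delta_B$. Its limiting density on $\Sp^3$ is not even, so it is not the projection of any invariant measure.

With more pairs the answer is arithmetic. For $K=2$ and $B=0$, non-invariant measures exist exactly when $d(q_1,q_2)/\pi$ is rational with even denominator in lowest terms.
\end{Remark}

We turn to Zoll manifolds, and assume:
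\begin{itemize}
\item[(Z)] $\phi_{2\pi}=\mathrm{id}$, and for each $q\in Q$ almost no geodesic from $q$ returns to $q$ before time $2\pi$.
\end{itemize}
This holds for every $Q$ if all geodesics are simple and closed of length $2\pi$. After scaling, it therefore holds for every metric on $\Sp^2$ whose geodesics are all closed \cite{GG}. It also holds on spherical space forms.

For $p\ne q$ in $Q$, let $E_{qp}\subset S_q^*M$ be the set of directions whose geodesic meets $p$, and let $T(\omega)\in(0,2\pi)$ be the first time at which it does. We call $(q,p)$ \emph{resonant} if
\begin{equation}\label{resonant}
\int_{E_{qp}}e^{i\lambda T(\omega)}\,d\omega\quad\text{does not tend to $0$ as }\lambda\to+\infty .
\end{equation}

\begin{Theorem}\label{thm:zoll}
Let $d=2,3$ and assume \textup{(Z)}. The following are equivalent.
\begin{enumerate}
\item[(a)] Some sequence of point-perturbations on $Q$ has a non-invariant semiclassical defect measure.
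\item[(b)] $Q$ contains a resonant pair.
\end{enumerate}
If $d=3$, they are also equivalent to:
\begin{enumerate}
\item[(c)] Some fixed point-perturbation on $Q$ has a non-invariant semiclassical defect measure.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By Wiener's lemma, $(q,p)$ is resonant if $T$ is constant on a set of positive measure. The poles of every Zoll metric of revolution \cite[Chapter 4]{Be} are thus resonant. On the round sphere the resonant pairs are the antipodal ones.

For an analytic metric, $(q,p)$ is resonant if and only if every geodesic from $q$ passes through $p$. Indeed, the point where a geodesic crosses a transversal through $p$ is locally analytic in $\omega$. If $E_{qp}$ has positive measure, this point equals $p$ on an open set. There $T$ is locally constant by the Gauss lemma, and analytic continuation gives $\exp_q(T\omega)=p$ for all $\omega$.
\end{Remark}

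These results rely on a local analysis that needs no assumption on $M$. Let $X$ be the generator of $\phi_t$ and put $(X\mu)(a)=-\int Xa\,d\mu$.

\begin{Theorem}\label{thm:general}
Let $M$ be any closed manifold of dimension $2$ or $3$, and let $\mu\in\Msc(\Delta_{L_n})$. Then $X\mu=\sum_{q\in Q}j_q\,d\omega$ with $j_q\in L^2(S_q^*M)$. Moreover, $\mu$ is invariant in each of the following cases.
\begin{enumerate}
\item $d=2$ and $L_n$ does not depend on $n$.
\item For each $q\in Q$, the set of $\omega\in S_q^*M$ whose geodesic $(\phi_t\omega)_{t\in\R}$ meets $Q$ only at $t=0$ has positive measure.
\end{enumerate}
\end{Theorem}

The main theorem of \cite{V2} proves invariance when the set in (2) has full measure. On a general manifold we do not obtain a necessary and sufficient condition. Proposition \ref{prop:example} shows that resonance is not one, so periodicity cannot be dropped from Theorem \ref{thm:zoll}.

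Most earlier work on eigenfunctions of point scatterers concerns flat tori, where both equidistribution \cite{RU,KU,Ye} and scarring \cite{KR} occur. The logarithmic weakness of a fixed coupling in dimension two, which lies behind Theorem \ref{thm:general}(1), is well known in that setting \cite{Ue}. In \cite{V3}, Verdasco obtained non-invariant measures for rank-one perturbations on an equator of $\Sp^2$ by adding a zonal harmonic to a new eigenfunction of the same eigenvalue. The non-constant functions $f_j$ above come from a similar superposition, with non-zonal harmonics. The link between the size of a quasimode at a point and the absolutely continuous part of its measure on the flow-out is due to Galkowski and Toth; see \cite{Ga}. Appendix \ref{app} follows a computation of Safarov \cite{Sa} and Sogge--Toth--Zelditch \cite{STZ}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:local} describes the measures near a scatterer. Section \ref{sec:sphere} treats the spheres, and Section \ref{sec:zoll} treats Green's functions on Zoll manifolds. The four theorems are proved in Section \ref{sec:proofs}.

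\section{Point-perturbations of the Laplacian}\label{sec:prelim}

Inner products are linear in the first variable. Let $A$ be the closure of $\Delta|_{C_c^\infty(M\setminus Q)}$. We recall some standard facts; see \cite{CdV2} and \cite[Section 2]{V2}.

The domain $D(A^*)$ consists of the $u\in L^2(M)$ whose Laplacian on $M\setminus Q$ is square integrable. Such a function has an expansion \eqref{expansion} and satisfies $\Delta u=A^*u+\sum_q\beta_q\delta_q$. It lies in $H^2(M)$ exactly when $\beta=0$. Green's formula reads
\begin{equation}\label{green}
\ip{A^*u}{v}-\ip{u}{A^*v}=\sum_{q\in Q}\Big(\alpha_q(u)\overline{\beta_q(v)}-\beta_q(u)\overline{\alpha_q(v)}\Big).
\end{equation}
The Lagrangian subspaces for this form are
\begin{equation}\label{VB}
L=\{(\beta,\alpha):\ \beta\in V,\ \alpha-B\beta\in V^\perp\},
\end{equation}
where $V\subseteq\CC^Q$ is a subspace and $B$ is Hermitian on $V$. The operator $\Delta_L$ is the restriction of $A^*$ to the functions with $(\beta,\alpha)\in L$. It has compact resolvent. Hence, to show that a measure lies in $\Msc(\Delta_{L_n})$, it is enough to give eigenfunctions along a subsequence.

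\begin{Remark}\label{rem:ext}
If $A^*u=\lambda^2u$, then $(\beta,\alpha)$ is isotropic by \eqref{green}, so it lies in a Lagrangian subspace. Thus $u$ is an eigenfunction of some $\Delta_L$. One can take $L$ local exactly when $\im(\alpha_q\bar\beta_q)=0$ for every $q$.
\end{Remark}

We often omit the index $n$, and we pass to subsequences freely. For bounded sequences $u,v$ in $L^2(M)$, the joint measure $\mu[u,v]$ is the limit of $a\mapsto\ip{\Op_h(a)u}{v}$, and $\mu[u]=\mu[u,u]$. Call $u$ \emph{tight} if $\mu[u](S^*M)=\lim\|u\|^2$. We use the following standard properties \cite{Ge,Zw}.

\begin{itemize}
\item[(M1)] The map $\mu[\cdot,\cdot]$ is sesquilinear and $\mu[u]\ge0$. Consequently $\mu[u,v]=F\mu[v]$ for a function $F$ with $|F|^2\mu[v]\le\mu[u]$. In particular, $\mu[u,v]=0$ if $\mu[u]\perp\mu[v]$.
\item[(M2)] If $(\Delta-\lambda^2)u$ and $(\Delta-\lambda^2)v$ are $o(\lambda)$ in $L^2(U)$, with $U$ open, then $X\mu[u,v]=0$ over $U$.
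\item[(M3)] Tight sequences form a vector space that is closed for the seminorm $\limsup\|\cdot\|$. It contains the bounded sequences with $\|(\Delta-\lambda^2)u\|=o(\lambda^2)$. If $u$ is tight, then $u\to0$ weakly and $\ip uv\to\mu[u,v](S^*M)$.
\item[(M4)] If $\psi$ and $S$ are smooth and $S$ is real, then $\mu[\psi e^{i\lambda S}]$ is the lift of $|\psi|^2dx$ to the graph of $dS$.
\end{itemize}

\section{Semiclassical defect measures near a scatterer}\label{sec:local}

\subsection{Incoming and outgoing amplitudes}
With $H_0^{(1)}$ the Hankel function and $\gamma_E$ Euler's constant, set
\[
\begin{array}{llll}
d=2:& H(r)=\frac{\sqrt\lambda}{2}H_0^{(1)}(\lambda r),&\kappa=2\sqrt\lambda,&\vartheta=-\frac1{2\pi}\big(\log\frac\lambda2+\gamma_E\big),\\[6pt]
d=3:& H(r)=\dfrac{e^{i\lambda r}}{i\sqrt{4\pi}\,r},&\kappa=\sqrt{4\pi},&\vartheta=0 .
\end{array}
\]
Then $H$ is a radial solution of the Helmholtz equation on $\R^d\setminus0$, and
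\begin{equation}\label{Hzero}
H(r)=-i\kappa\,(G_0(r)+\vartheta)+\lambda/\kappa+o(1)\qquad(r\to0).
\end{equation}
The function $|\Sp^{d-1}|^{1/2}r^{(d-1)/2}H(r)$ is uniformly bounded and equals $e^{i(\lambda r-(d-1)\pi/4)}+O((\lambda r)^{-1})$. On compact subsets of $(0,\infty)$ one has $H'=i\lambda H+O(1)$.

For $u\in D(A^*)$ define the amplitudes
\begin{equation}\label{amp}
c_q^\pm(u)=\frac{\kappa}{2\lambda}(\alpha_q-\vartheta\beta_q)\pm b_q(u),\qquad b_q(u)=\frac{i\beta_q}{2\kappa}.
\end{equation}
The term of index $q$ in \eqref{green} then equals
\begin{equation}\label{green2}
2i\lambda\Big(c_q^+(u)\overline{c_q^+(v)}-c_q^-(u)\overline{c_q^-(v)}\Big).
\end{equation}

Fix $\eps>0$ so that the balls of radius $3\eps$ about the points of $Q$ are disjoint normal neighbourhoods. Let $\Theta=1+O(r_q^2)$ be the volume density in normal coordinates at $q$, and put
\[
W_q^+=\Theta^{-1/2}H(r_q),\qquad W_q^-=\overline{W_q^+}.
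\]
By \eqref{Hzero}, the pair $(c_q^+,c_q^-)$ equals $(1,0)$ for $W_q^+$ and $(0,1)$ for $W_q^-$. Below, a \emph{cutoff} is a smooth real function $\psi$ of $r_q$, equal to $1$ near $0$ and supported in $[0,2\eps)$.

\begin{Lemma}\label{lem:amp}
If $A^*u=\lambda^2u$ and $\psi$ is a cutoff, then
\[
c_q^\pm(u)=-\ip{u}{\psi'W_q^\pm}+O(\lambda^{-1}\|u\|).
\]
In particular $|c^\pm_q(u)|\le C\|u\|$.
\end{Lemma}

\begin{proof}
For a function $f$ of $r_q$, one has away from $q$
\[
\Delta(\Theta^{-1/2}f)=\Theta^{-1/2}\Big(-f''-\frac{d-1}{r_q}f'\Big)+f\,\Delta\Theta^{-1/2}.
\]
Taking $f=\psi H$ and its conjugate gives
\begin{equation}\label{quasi}
(A^*-\lambda^2)(\psi W_q^\pm)=\mp2i\lambda\,\psi'W_q^\pm+O_{L^2}(1).
\end{equation}
Now apply \eqref{green} and \eqref{green2} with $v=\psi W_q^\pm$.
\end{proof}

\subsection{The structure of the measure}
Let $U_q$ be the open ball of radius $\eps$ about $q$. Let $\nu^\pm_{q,\eps}$ be the image of $dt\,d\omega$ on $(0,\eps)\times S_q^*M$ under $(t,\omega)\mapsto\phi_{\pm t}\omega$.

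\begin{Theorem}\label{thm:local}
Let $u$ be a bounded sequence with $A^*u=\lambda^2u$ and $\lambda\to\infty$. Suppose that it has measure $\mu$ and that $c_q^\pm(u)\to c_q^\pm$. Then $u$ is tight, and there are $F_q\in L^2(S_q^*M)$ with $\int F_q\,d\omega=0$ such that, over $U_q$,
\begin{equation}\label{structure}
\mu=\mu_q+|F_q+c_q^+|^2\,\nu^+_{q,\eps}+|F_q+c_q^-|^2\,\nu^-_{q,\eps},\qquad \mu_q\ge0,\quad X\mu_q=0 .
\end{equation}
Consequently
\begin{equation}\label{jump}
X\mu=\sum_{q\in Q}\big(|F_q+c_q^+|^2-|F_q+c_q^-|^2\big)\,d\omega .
\end{equation}
\end{Theorem}

\begin{proof}
Take a cutoff $\psi$ equal to $1$ on $[0,\eps]$. The mass of $\psi W_q^\pm$ in $\{r_q\le\delta\}$ is $O(\delta)$, uniformly in $\lambda$. By (M3) and (M4), these sequences are tight and have measures $\nu_{q,\eps}^\pm$ over $U_q$. Put
\[
v=u-\sum_{q,\pm}c_q^\pm(u)\,\psi W_q^\pm,\qquad w_q=\psi\,(W_q^++W_q^-).
\]
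Both are bounded and have $\beta=0$, so they lie in $H^2(M)$. By \eqref{quasi}, their images under $\Delta-\lambda^2$ are $O(\lambda)$ in $L^2(M)$ and $O(1)$ in $L^2(U_q)$. Hence $v$ and $u$ are tight, and $X$ annihilates $\mu[v]$ and $\mu[v,w_q]$ over $U_q$.

We now work over $U_q$, where $\mu[w_q]=\nu^+_{q,\eps}+\nu^-_{q,\eps}$. This is the image of $dt\,d\omega$ under the embedding $(t,\omega)\mapsto\phi_t\omega$ of $(-\eps,\eps)\times S_q^*M$. By (M1),
\[
\mu[v,w_q]=F_q\,\mu[w_q],\qquad \mu_q:=\mu[v]-|F_q|^2\mu[w_q]\ge0 .
\]
Invariance gives $\partial_tF_q=0$. So $F_q\in L^2(S_q^*M)$ and $X\mu_q=0$.

The two measures $\mu[v,\psi W_q^\pm]$ add up to $\mu[v,w_q]$, and they are absolutely continuous with respect to the mutually singular measures $\nu^\pm_{q,\eps}$. They therefore equal $F_q\nu^\pm_{q,\eps}$. Expanding $\mu[u]$ gives \eqref{structure}. Together with (M2) on $M\setminus Q$, this gives \eqref{jump}.

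Finally, apply Lemma \ref{lem:amp} with a cutoff $\tilde\psi$ supported in $[0,\eps)$. It yields
\[
c_q^+=-\int\!\!\int_0^\eps\tilde\psi'(t)\,(F_q+c_q^+)\,dt\,d\omega=c_q^++\int F_q\,d\omega ,
\]
so $F_q$ has mean zero.
\end{proof}

We call the total mass of $X\mu$ on $S_q^*M$ the \emph{flux} of $\mu$ at $q$. By \eqref{jump} and \eqref{green2}, it equals
\begin{equation}\label{flux}
|c_q^+|^2-|c_q^-|^2=\lim\lambda^{-1}\im\big(\alpha_q(u)\overline{\beta_q(u)}\big).
\end{equation}

\section{High-energy eigenfunctions on the spheres}\label{sec:sphere}

\subsection{Radial waves}
Let $M=\Sp^d$ and $k=(\lambda^2+(d-1)^2/4)^{1/2}$. The spectrum of $\Delta$ corresponds to $k=\ell+(d-1)/2$, with $\ell\ge0$ an integer. A radial function $(\sin r)^{-(d-1)/2}y(r)$ solves $\Delta u=\lambda^2u$ away from the poles if and only if
\[
y''+\Omega y=0,\qquad \Omega(r)=k^2+\frac{(d-1)(3-d)}{4\sin^2r}.
\]
Let $y_k$ be the solution with the same Cauchy data at $\pi/2$ as $e^{i(kr-(d-1)\pi/4)}$. The quantity $|y_k|^2+|y_k'|^2/\Omega$ has derivative $-\Omega'|y_k'|^2/\Omega^2$, so it is largest at $\pi/2$. Hence $|y_k|^2\le2$. By Duhamel's formula, $y_k=e^{i(kr-(d-1)\pi/4)}+O(k^{-1})$ locally uniformly in $(0,\pi)$.

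With $r_j=d(\cdot,q_j)$ and $c=(c_j^\pm)\in\CC^{2m}$, set
\[
R_j^+=|\Sp^{d-1}|^{-1/2}(\sin r_j)^{-(d-1)/2}y_k(r_j),\qquad R_j^-=\overline{R_j^+},\qquad
R_\lambda c=\sum_{j,\pm}c_j^\pm R_j^\pm .
\]
By (M3) and (M4), the sequence $R_j^\pm$ is tight with measure $\nu_j^\pm$. These $2m$ measures are mutually singular, because only one great circle contains $q_i$ and $q_j$ when $i\neq j$. Thus
\begin{equation}\label{gram}
\|R_\lambda c\|^2=(\pi+o(1))\,|c|^2 .
\end{equation}

Suppose $k=\ell+(d-1)/2$. Then $y_k(\pi-r)=(-1)^\ell\overline{y_k(r)}$, so
\[
Z_j=R_j^++R_j^-\qquad\text{and}\qquad Y_j=R_j^+-R_j^-
\]
have parities $(-1)^\ell$ and $(-1)^{\ell+1}$ under the antipodal map. Radial solutions of a given parity form a line. Hence $Z_j$ is a nonzero multiple of the zonal harmonic of degree $\ell$ at $q_j$. The function $Y_j$ is singular at both $\pm q_j$, since otherwise it would be a harmonic of degree $\ell$ with the wrong parity.

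Define
\[
\mathcal O_\lambda=\{w\in\ker(\Delta-\lambda^2):w|_Q=0\},\qquad
\mathcal E_L(\lambda)=\{c\in\CC^{2m}:R_\lambda c\in D(\Delta_L)\}.
\]
For $\lambda^2\in\Spec\Delta$, the space $\mathcal O_\lambda$ is the orthogonal complement of the $Z_j$ in the eigenspace. Otherwise it is zero.

\begin{Lemma}\label{lem:eig}
For all large $\lambda$ and all $L$, there is an orthogonal decomposition
\[
\ker(\Delta_L-\lambda^2)=\mathcal O_\lambda\oplus R_\lambda\mathcal E_L(\lambda).
\]
\end{Lemma}

\begin{proof}
Since $\mathcal O_\lambda\subset D(\Delta_L)$, it suffices to write each $L^2$ solution of $(\Delta-\lambda^2)u=\sum\beta_q\delta_q$ as $w+R_\lambda c$ with $w\in\mathcal O_\lambda$. If $\lambda^2\notin\Spec\Delta$, then $u$ is a combination of Green's functions, and these are radial.

Let $k=\ell+(d-1)/2$, and put $\beta_{-q_j}=0$ for $j>K$. The distribution $\sum\beta_q\delta_q$ annihilates the eigenspace, and the $Z_j$ are linearly independent by \eqref{gram}. It follows that $\beta_{-q_j}=(-1)^{\ell+1}\beta_{q_j}$ for every $j$. So we can remove all singularities of $u$ by subtracting a combination of the $Y_j$. What remains is a spherical harmonic, hence a combination of the $Z_j$ plus an element of $\mathcal O_\lambda$. Finally, $\mathcal O_\lambda$ is orthogonal to the $Y_j$ by parity.
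\end{proof}

\subsection{Interference with old eigenfunctions}
Call $(\mu_0,F)$ \emph{admissible} if $\mu_0\ge0$ is a finite invariant measure on $S^*\Sp^d$, and $F=(F_1,\dots,F_m)$ with $F_j\in L^2(S^*_{q_j}\Sp^d;\CC)$ of mean zero. Put
\[
\mathfrak m(\mu_0,F,c)=\mu_0+\sum_{j=1}^m\sum_\pm|F_j+c_j^\pm|^2\,\nu_j^\pm .
\]

\begin{Prop}\label{prop:old}
Let $\lambda\to\infty$ along a sequence with $\lambda^2\in\Spec\Delta$. Up to extraction of a subsequence, the following hold.
\begin{enumerate}
\item For each bounded sequence $w\in\mathcal O_\lambda$, there is an admissible $(\mu_0,F)$ with
\begin{equation}\label{profile}
\mu[w]=\mu_0+\sum_j|F_j|^2\nu_j,\qquad \mu[w,Z_j]=F_j\nu_j .
\end{equation}
\item Each admissible $(\mu_0,F)$ arises in this way.
\item If \eqref{profile} holds and $c_n\to c$, then $w+R_\lambda c_n$ has measure $\mathfrak m(\mu_0,F,c)$.
\end{enumerate}
\end{Prop}

\begin{proof}
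(1) By (M1), $\mu[w,Z_j]=F_j\nu_j$ with $|F_j|^2\nu_j\le\mu[w]$. By (M2), $F_j$ is constant along geodesics. It has mean zero because $\ip{w}{Z_j}=0$. The $\nu_j$ are mutually singular, so the invariant measure $\mu[w]-\sum|F_j|^2\nu_j$ is nonnegative.

(2) Suppose first that each $F_j$ is a polynomial in $\omega=(\omega_1,\dots,\omega_d)$. Suppose also that $\mu_0=\sum_\gamma p_\gamma\delta_\gamma$ is a finite positive combination of uniform probability measures on distinct closed orbits. As in \cite{JZ}, let $w_\gamma$ be a normalized, rotated copy of $(x_1+ix_2)^\ell$ with measure $\delta_\gamma$.

Choose Killing fields $\Xi_{j1},\dots,\Xi_{jd}$ whose values at $q_j$ form the orthonormal basis defining the coordinates $\omega_i$. The operators $-ih\Xi_{ji}$ preserve eigenspaces. Their symbols are constant along geodesics, and equal $\omega_i$ on the geodesic issued from $(q_j,\omega)$. Fix an order in each monomial and put
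\[
\tilde w=\sum_\gamma\sqrt{p_\gamma}\,w_\gamma+\sum_jF_j(-ih\Xi_{j1},\dots,-ih\Xi_{jd})Z_j .
\]
All the $\delta_\gamma$ and $\nu_j$ are mutually singular, so $\tilde w$ satisfies \eqref{profile}. In particular $\ip{\tilde w}{Z_j}\to2\pi\int F_j\,d\omega=0$. By \eqref{gram}, the orthogonal projection of $\tilde w$ on $\mathcal O_\lambda$ differs from $\tilde w$ by $o(1)$, and it is the required sequence.

Mean-zero polynomials are dense among mean-zero $L^2$ functions. Finite combinations of the $\delta_\gamma$ are weak-$*$ dense among invariant measures. A diagonal extraction gives the general case.

(3) The measures $\mu[w,R_j^\pm]$ are absolutely continuous with respect to $\nu_j^\pm$ and add up to $F_j\nu_j$. So they equal $F_j\nu_j^\pm$, and we expand by sesquilinearity.
\end{proof}

The case $F=0$ of (2) is \cite[Theorem 1.3]{V1}.

Given $(L_n)$, let $\mathcal A$ be the set of limits of sequences $c^{(i)}\in\mathcal E_{L_{n_i}}(\lambda_i)$ with $n_i\to\infty$ and $\lambda_i\to\infty$. Let $\mathcal A_0$ be the subset obtained when all $\lambda_i^2$ lie in $\Spec\Delta$. Note that $0\in\mathcal A_0$.

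\begin{Theorem}\label{thm:exact}
For every sequence of point-perturbations on $Q\subset\Sp^d$, the set $\Msc(\Delta_{L_n})$ consists exactly of the probability measures of the following two types:
\begin{enumerate}
\item $\mathfrak m(0,0,c)$ with $c\in\mathcal A$;
\item $\mathfrak m(\mu_0,F,c)$ with $(\mu_0,F)$ admissible and $c\in\mathcal A_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Decompose the eigenfunctions in \eqref{eigen} as $w_n+R_{\lambda_n}c_n$. Both $w_n$ and $c_n$ are bounded, by Lemma \ref{lem:eig} and \eqref{gram}. Along a subsequence, either $\lambda_n^2\notin\Spec\Delta$, so that $w_n=0$ and the measure is of type (1), or $\lambda_n^2\in\Spec\Delta$, and the measure is of type (2) by Proposition \ref{prop:old}.

Conversely, use the eigenfunctions $R_{\lambda_i}c^{(i)}$ for type (1). For type (2), add to them the sequence given by Proposition \ref{prop:old}(2). The norms tend to $1$ by tightness.
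\end{proof}

\section{Semiclassical defect measures for Green's functions on Zoll manifolds}\label{sec:zoll}

Assume (Z) and let $P=\sqrt\Delta$. We use two classical results. The first is H\"ormander's bound \cite{Ho1},
\begin{equation}\label{weyl}
\|\mathbf 1_{[s,s+1]}(P)\delta_q\|^2\le C(1+s)^{d-1},\qquad s\geq 0.
\end{equation}
The second \cite{DG,CdV1} is that, for some $\sigma\in\R$,
\begin{equation}\label{period}
e^{-2\pi iP}-e^{-2\pi i\sigma}\quad\text{is a pseudodifferential operator of order }-1 .
\end{equation}
In particular, the distance from the large eigenvalues of $P$ to $\sigma+\Z$ tends to zero. We write
\[
z=e^{2\pi i(\lambda-\sigma)},\qquad \hat\chi(s)=\int\chi(t)e^{-ist}dt .
\]
In this section symbols are compactly supported away from the zero section. Put
\[
S_{qp}(a,\chi)=\Big(\frac\kappa{2\lambda}\Big)^2\big[\Op_h(a)\,\hat\chi(P-\lambda)\delta_q\big](p).
\]
The next lemma is proved in Appendix \ref{app}.

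\begin{Lemma}\label{lem:kernel}
For $p\neq q$ in $Q$, there is a bounded measurable function $J$ on $E_{qp}$, independent of $\lambda$ and nonzero almost everywhere, such that for all $a$ and all $\chi\in C_c^\infty(-2\pi,2\pi)$,
\[
S_{qp}(a,\chi)=\int_{E_{qp}}e^{i\lambda T}J\,a(\phi_T\omega)\,\big[\chi(T)+\bar z\,\chi(T-2\pi)\big]\,d\omega+o(1).
\]
Moreover $S_{qq}(a,\chi)=\chi(0)\int_{S_q^*M}a\,d\omega+o(1)$. Both quantities are bounded uniformly for $a$ and $\chi$ in bounded sets of test functions.
\end{Lemma}

For $\chi\in L^2(0,2\pi)$ define
\[
I_q\chi=\kappa\,(P+\lambda)^{-1}\hat\chi(P-\lambda)\delta_q,\qquad g_q=I_q\mathbf 1_{[0,2\pi]} .
\]
Since $\kappa^2(1+s)^{d-1}\le C(s+\lambda)^2$, the bound \eqref{weyl} and the Sobolev inequality on unit intervals give
\begin{equation}\label{Ibound}
\|I_q\chi\|^2\le C\sum_{j\ge0}\ \sup_{s\in[j,j+1]}|\hat\chi(s-\lambda)|^2\le C\|\hat\chi\|_{H^1(\R)}^2\le C\|\chi\|_{L^2}^2 .
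\end{equation}
Let $\nu_q$ be the invariant measure $a\mapsto\int_{S_q^*M}\int_0^{2\pi}a(\phi_t\omega)\,dt\,d\omega$.

\begin{Prop}\label{prop:green}
The sequence $g_q$ is tight with measure $\nu_q$. For $p\ne q$,
\begin{equation}\label{cross}
\ip{\Op_h(a)g_q}{g_p}=\int_{E_{qp}}e^{i\lambda T}J\Big[\bar z\int_0^Ta(\phi_t\omega)\,dt+\int_T^{2\pi}a(\phi_t\omega)\,dt\Big]d\omega+o(1).
\end{equation}
Every bounded sequence with $A^*u=\lambda^2u$ satisfies
\begin{equation}\label{key}
(1-z)\,u=2\sum_{q\in Q}b_q(u)\,g_q+o_{L^2}(1).
\end{equation}
\end{Prop}

\begin{proof}
Let $\chi\in C_c^\infty(0,2\pi)$ be real. By \eqref{weyl}, $I_q\chi=\frac\kappa{2\lambda}\hat\chi(P-\lambda)\delta_q+o_{L^2}(1)$, and this sequence is tight. In the second factor of the inner product below, write $\hat\chi(P-\lambda)=\int\chi(s)e^{-is(P-\lambda)}ds$. Egorov's theorem then gives, for all $p,q\in Q$,
\[
\ip{\Op_h(a)I_q\chi}{I_p\chi}=\int\chi(s)\,S_{qp}\big(a\circ\phi_s,\chi(\cdot+s)\big)\,ds+o(1).
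\]
The lower-order terms in Egorov's theorem are negligible by the uniform bound of Lemma \ref{lem:kernel}. Insert the asymptotics of that lemma, using dominated convergence in $s$. Then let $\chi\to\mathbf 1_{[0,2\pi]}$ in $L^2$, which is allowed by \eqref{Ibound}. This proves the first two assertions.

The Fourier transform of $\mathbf 1_{[0,2\pi]}$ is $(1-e^{-2\pi is})/(is)$, and $(P-\lambda)u=(P+\lambda)^{-1}\sum\beta_q\delta_q$. Hence
\[
\big(1-e^{-2\pi i(P-\lambda)}\big)u=\sum_q\frac{i\beta_q}{\kappa}\,g_q=2\sum_qb_q(u)\,g_q .
\]
By Theorem \ref{thm:local} and (M3), $u\to0$ weakly. The operator in \eqref{period} is compact, so \eqref{key} follows.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}
By Lemma \ref{lem:amp}, Theorem \ref{thm:local} applies along a subsequence. The density in \eqref{jump} is real-affine in $F_q$, so it is in $L^2$. It vanishes if $c_q^+=c_q^-$, and we prove this equality in both cases.

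(1) Write $L$ as in \eqref{VB}. Then
\[
\ip{\alpha-\vartheta\beta}{\beta}=\ip{(B-\vartheta)\beta}{\beta},\qquad -\vartheta\sim\frac{\log\lambda}{2\pi}.
\]
So $|\beta|\le C|\alpha-\vartheta\beta|/\log\lambda$. Since $\kappa=2\sqrt\lambda$, formula \eqref{amp} turns this into
\[
|c^+(u)-c^-(u)|\le\frac{C\,|c^+(u)+c^-(u)|}{\log\lambda}\longrightarrow0 .
\]

(2) Let $E\subset S^*_qM$ be the set in the statement. The sets $\{\phi_t\omega:\omega\in E,\ j\eps<t<(j+1)\eps\}$, $j\ge0$, are pairwise disjoint. They have the same $\mu$-measure, because $X\mu=0$ over $M\setminus Q$. As $\mu$ is finite, they are null. By \eqref{structure}, $F_q+c_q^+=0$ almost everywhere on $E$. Negative times give $F_q+c_q^-=0$ almost everywhere on $E$. Since $E$ has positive measure, $c_q^+=c_q^-$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mu\in\Msc(\Delta_{L_n})$ and write $\mu=\mathfrak m(\mu_0,F,c)$ by Theorem \ref{thm:exact}. For $j>K$ the point $-q_j$ is not in $Q$, so $\mu$ is invariant near it. This forces $|F_j+c_j^+|=|F_j+c_j^-|$, and the terms of index $j$ can be absorbed in $\mu_0$.

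For $j\le K$, write $F_j+c_j^\pm=e^{i\theta_j}(f_j+i\tilde f_j\pm b_j)$ with $f_j,\tilde f_j$ real and $b_j=|c_j^+-c_j^-|/2$. Then
\begin{equation}\label{real}
|F_j+c_j^\pm|^2=(f_j\pm b_j)^2+\tilde f_j^{\,2},
\end{equation}
and $\tilde f_j^{\,2}\nu_j$ is invariant. So $\mu\in\mathcal P_Q$.

The flux of $\mu$ at $q_j$ is $4b_j\int f_j\,d\omega$. For local perturbations it vanishes, by \eqref{flux}. Thus either $\int f_j\,d\omega=0$, or $b_j=0$ and $f_j^2\nu_j$ can be absorbed in $\mu_0$. So $\mu\in\mathcal P_Q^0$ in the local case.

Conversely, let $\mu$ be given by \eqref{form}. For $j\le K$ put
\[
F_j=f_j-\int f_j\,d\omega,\qquad c_j^\pm=\int f_j\,d\omega\pm b_j,
\]
and for $j>K$ put $F_j=0$ and $c_j^\pm=0$. Take $w$ from Proposition \ref{prop:old}(2). Then $u=w+R_\lambda c$ solves $A^*u=\lambda^2u$ and has measure $\mu$. By Remark \ref{rem:ext}, each $u$ is an eigenfunction of some point-perturbation on $Q$. If all $f_j$ have mean zero, then $R_\lambda c=\sum b_jY_j$ is purely imaginary. Since $w|_Q=0$, so are all $\alpha_q(u)$ and $\beta_q(u)$, and the perturbation can be taken local.

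It remains to find one sequence that works for all $\mu$. Let $(\mu_n)$ run through a countable weak-$*$ dense subset of $\mathcal P_Q$, taking each value infinitely often. Let $(a_i)$ be test functions whose restrictions are dense in $C(S^*\Sp^d)$. By the previous paragraph we can choose $L_n$, $\lambda_n\ge n$ and $u_n$ as in \eqref{eigen} with
\[
\Big|\ip{\Op_{h_n}(a_i)u_n}{u_n}-\int a_i\,d\mu_n\Big|\le\frac1n\qquad(i\le n).
\]
Every element of $\mathcal P_Q$ is then an accumulation point of the Wigner distributions of $(u_n)$. The same argument applies to $\mathcal P_Q^0$ with local $L_n$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}
Part (1) follows from Theorem \ref{thm:general}(1) and from Theorem \ref{thm:exact} with $F=0$ and $c=0$.

Let $d=3$. Then $\lambda^2\in\Spec\Delta$ means that $k$ is an integer, and
\[
Z_j=\frac{\sin kr_j}{\sqrt\pi\,\sin r_j},\qquad Y_j=\varsigma\,\frac{\cos kr_j}{\sin r_j},\qquad \varsigma=-\frac{i}{\sqrt\pi}.
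\]
Their parities are $(-1)^{k-1}$ and $(-1)^k$. The constant term in the expansion of $Y_j$ at $\pm q_j$ is zero.

(2) For normalized eigenfunctions of $\Delta_B$, Lemma \ref{lem:amp} gives $\beta=O(1)$, hence $\alpha=B\beta=O(1)$. By \eqref{flux} all fluxes vanish. The flux of $\mathfrak m(0,0,c)$ at $q_j$ is $|c_j^+|^2-|c_j^-|^2$, so the measures of type (1) in Theorem \ref{thm:exact} are invariant.

We now compute $\mathcal A_0$. Write $c_j^\pm=x_j\pm v_j$, so that $R_\lambda c=\sum x_jZ_j+\sum v_jY_j$. This function is in $D(A^*)$ exactly when $v_j=0$ for $j>K$. Its boundary values are then
\[
\beta=4\pi\varsigma\,\iota_kv,\qquad \alpha=\Big(\sum x_jZ_j\Big)\Big|_Q+\alpha',
\]
where $\alpha'$ is the contribution of $\sum v_jY_j$. It satisfies $|\alpha'|\le C|v|$ and $\iota_k^*\alpha'=2\varsigma\,C_kv$. Therefore
\[
\iota_k^*(B\beta-\alpha')=2\varsigma\,D_kv .
\]
We have $\sqrt\pi\,Z_j(q_i)=k\delta_{ij}+O(1)$. By parity, for large $k$ the map $x\mapsto(\sum x_jZ_j)|_Q$ is thus an isomorphism of $\CC^m$ onto $\ker\iota_k^*$, with inverse of norm $O(1/k)$. So the equation $\alpha=B\beta$ has a solution $x$ if and only if $D_kv=0$, and then $x=O(|v|/k)$.

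It follows that $\mathcal A_0$ consists of the vectors $c_j^\pm=\pm v_j$ with $v\in\mathcal N_B$. Theorem \ref{thm:exact} and \eqref{real} give the stated description. The cone $\mathcal N_B$ is nonzero exactly when $\ker D_k\ne0$ for infinitely many $k$, and \eqref{form} is non-invariant exactly when some $b_jf_j\ne0$.

(3) Let $L$ be given by $\beta_{q_1}=\beta_{-q_1}$, $\alpha_{q_1}+\alpha_{-q_1}=0$, and $\beta_q=0$ at the other points. For even $k$, both $Z_1$ and $Y_1$ lie in $D(\Delta_L)$. Hence $\mathcal A_0$ contains every $c$ supported on the index $j=1$, and $\Msc(\Delta_L)\supseteq\mathcal P_{\{q_1,-q_1\}}$. Since $\Delta_L$ is a point-perturbation on $\{q_1,-q_1\}$, Theorem \ref{thm:main} gives equality. \qed

\subsection{Proof of Theorem \ref{thm:zoll}}

\subsubsection*{\textup{(a)} implies \textup{(b)}}
Assume that no pair is resonant. Then
\[
\int_{E_{qp}}e^{i\lambda T}f\,d\omega\to0\qquad\text{for every }f\in L^1(E_{qp}).
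\]
Indeed, we may replace $f$ by its conditional expectation given $T$, and approximate that in $L^1$ by trigonometric polynomials in $T$. So \eqref{cross} tends to zero.

Let $u$ satisfy \eqref{eigen} and have measure $\mu$. Extract a subsequence with $z\to z_\infty$ and $b_q(u)\to b_q$. By \eqref{key},
\[
|1-z_\infty|^2\,\mu=4\sum_q|b_q|^2\,\nu_q .
\]
If $z_\infty\ne1$, this shows that $\mu$ is invariant. If $z_\infty=1$, it shows that $c_q^+-c_q^-=2b_q=0$ for all $q$, and $\mu$ is invariant by \eqref{jump}.

\subsubsection*{\textup{(b)} implies \textup{(a)}}
Let $(q,p)$ be resonant and write $E=E_{qp}$. Since $J$ is bounded and nonzero almost everywhere, its products with smooth functions are dense in $L^1(E)$. By \eqref{resonant} there is therefore a real $a_0\in C^\infty(S_q^*M)$ such that $\int_Ee^{i\lambda T}Ja_0\,d\omega$ stays away from zero along a sequence $\lambda=\ell_n+\sigma+\tau_n$. Here the $\ell_n\to\infty$ are integers and $\tau_n\in[0,1]$ converges.

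The complex measures $T_*(e^{i(\ell_n+\sigma)T}Ja_0\,d\omega)$ are bounded and supported in a fixed compact subset of $(0,2\pi)$. A subsequence converges weakly, and by the choice of $\ell_n$ the limit $\varpi$ is nonzero. Some Fourier coefficient of $e^{it/2}\varpi$ is then nonzero, so there is $\tau\in\frac12+\Z$ with $\zeta:=\int e^{i\tau t}d\varpi(t)\neq0$. Put $\lambda_n=\ell_n+\sigma+\tau$. Whenever $\lambda-\lambda_n\to0$, we have
\begin{equation}\label{zeta}
z\to-1,\qquad \int_Ee^{i\lambda T}Ja_0\,d\omega\to\zeta .
\end{equation}

For large $n$, the interval $|\lambda-\lambda_n|\le1/4$ is at distance at least $1/8$ from $\Spec P$. For $\lambda$ in this interval and $b=(b_p,b_q)\in\CC^2$, set
\[
u_{\lambda,b}=-2i\kappa\,(\Delta-\lambda^2)^{-1}(b_p\delta_p+b_q\delta_q).
\]
Then $b_p(u_{\lambda,b})=b_p$ and $b_q(u_{\lambda,b})=b_q$. Also
\begin{equation}\label{norms}
C^{-1}|b|\le\|u_{\lambda,b}\|\le C|b| .
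\end{equation}
The lower bound is Lemma \ref{lem:amp}, and the upper bound follows from \eqref{weyl} as in \eqref{Ibound}.

If $\lambda-\lambda_n\to0$, then \eqref{key} gives $u_{\lambda,b}=b_pg_p+b_qg_q+o(1)$. Let $\mu_b$ be a measure of this sequence. Extend $a_0$ to a real symbol $a$ vanishing on $S_p^*M$. Applying Proposition \ref{prop:green} to $Xa$ and using \eqref{zeta}, we obtain
\begin{equation}\label{noninv}
\int Xa\,d\mu_b=4\re\big(b_q\bar b_p\,\zeta\big).
\end{equation}
This is nonzero for $b_p=1$, $b_q=\bar\zeta$. Normalizing and using Remark \ref{rem:ext} gives (a).

\subsubsection*{\textup{(b)} implies \textup{(c)} when $d=3$}
Keep the same notation; now $\kappa^2=4\pi$ and $\vartheta=0$. At the two points $p$ and $q$, the boundary values of $u_{\lambda,b}$ satisfy $\alpha=\Gamma(\lambda)\beta$ for a $2\times2$ matrix $\Gamma(\lambda)$. This matrix is Hermitian by \eqref{green}. Applying \eqref{green} to $u_{\lambda,b}$ and $u_{\lambda',b}$ and letting $\lambda'\to\lambda$ gives
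\begin{equation}\label{mono}
\frac{d}{d\lambda}\ip{\Gamma(\lambda)b}{b}=\frac{\lambda}{2\pi}\|u_{\lambda,b}\|^2\asymp\lambda|b|^2,\qquad |\lambda-\lambda_n|\le\tfrac14 ,
\end{equation}
where we used \eqref{norms}. By \eqref{amp}, the amplitudes of $u_{\lambda,b}$ at these points are
\begin{equation}\label{cGamma}
c^\pm=-i\,\frac{4\pi}{\lambda}\Gamma(\lambda)b\pm b .
\end{equation}
They are bounded, so we may assume that $\frac{4\pi}{\lambda_n}\Gamma(\lambda_n)\to\Gamma_\infty$. By \eqref{mono}, the limit is the same along any sequence with $\lambda-\lambda_n\to0$.

We claim that $\Gamma_\infty$ has zero diagonal. Take $b_q=1$ and $b_p=0$, so that $\mu_b=\nu_q$. By (Z), the density of $\nu_q$ with respect to $\nu^\pm_{q,\eps}$ is $1$. Theorem \ref{thm:local} gives
\[
|c_q^\pm|^2\le\int|F_q+c_q^\pm|^2d\omega\le1 .
\]
By \eqref{cGamma}, $|c_q^\pm|^2=1+(\Gamma_\infty)_{qq}^2$. So $(\Gamma_\infty)_{qq}=0$, and likewise at $p$.

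Let $\eta=(\Gamma_\infty)_{pq}$. Take $b_p=1$, and
\[
b_q=i\bar\eta\ \text{ if }\eta\ne0,\qquad b_q=\bar\zeta\ \text{ if }\eta=0 .
\]
In both cases $\ip{\Gamma_\infty b}{b}=0$, that is, $\ip{\Gamma(\lambda_n)b}{b}=o(\lambda_n)$. By \eqref{mono} there is $\lambda_n'=\lambda_n+o(1)$ with $\ip{\Gamma(\lambda'_n)b}{b}=0$. Hence $u_{\lambda'_n,b}$ is an eigenfunction of the fixed operator \eqref{VB} with $V=\CC b$ and $B=0$.

Its measure is not invariant. If $\eta=0$ this follows from \eqref{noninv}. If $\eta\ne0$, then $c_p^\pm=|\eta|^2\pm1$ by \eqref{cGamma}, and the flux at $p$ is $4|\eta|^2\neq0$. This proves (c). Finally, (c) trivially implies (a). \qed

\subsection{Periodicity cannot be dropped}

\begin{Prop}\label{prop:example}
There are a smooth metric on $\Sp^2$ and points $p\ne q$ such that every geodesic from $q$ reaches $p$ at time $\pi$, and yet $\Msc(\Delta_{L_n})\subseteq\Pinv$ for every sequence of point-perturbations on $\{p,q\}$.
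\end{Prop}

\begin{proof}
For $s>0$, define a diffeomorphism $\Psi$ of the circle by $\tan(\Psi(\theta)/2)=e^s\tan(\theta/2)$. Take a metric $dr^2+f(r,\theta)^2d\theta^2$ on $0<r<\pi$, with $f=r$ near $0$ and $f=(\pi-r)\Psi'(\theta)$ near $\pi$. It extends smoothly to the poles $q$ and $p$, where the polar angles are $\theta$ and $\Psi$. The meridians are geodesics.

Label a direction at $q$ by $x=\tan(\theta/2)$, where $\theta$ is the ray along which the geodesic leaves. Label a direction at $p$ by $x=\tan(\Psi/2)$, where $\Psi$ is the ray along which it arrives. Opposite rays correspond to $x$ and $-1/x$, so each passage from one pole to the other multiplies the label by $e^s$. On $x=e^y>0$ it acts by $y\mapsto y+s$, and $d\omega=dy/(2\pi\cosh y)$.

Let $\mu\in\Msc(\Delta_{L_n})$, and let $\rho_q^\pm$ be the density of the absolutely continuous part of $\mu$ with respect to $\nu^\pm_{q,\eps}$. By \eqref{structure}, $\rho_q^\pm=|F_q+c_q^\pm|^2+\rho_q$, with the same $\rho_q\ge0$ for both signs. Put $\Lambda(y)=(\cosh y)^{-1/2}$, $N_q^\pm=\Lambda\sqrt{\rho_q^\pm}$ and $\delta(q)=|c_q^+-c_q^-|$, and similarly at $p$. The triangle inequality gives
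\[
|N_q^+-N_q^-|\le\delta(q)\,\Lambda\le N_q^++N_q^- ,
\]
and the same at $p$. Invariance between the poles gives $N_q^+(y)=N_p^-(y+s)$ and $N_p^+(y)=N_q^-(y+s)$. These functions are in $L^2(dy)$, so for almost every $y$ they tend to zero along $y+s\Z$.

We may assume $\delta(q)\ge\delta(p)$. Summing the increments along the orbit in both directions, we get
\[
\delta(q)\,\Lambda(y)\le N_q^+(y)+N_q^-(y)\le\delta(q)\sum_{j\ne0}\Lambda(y+js)\qquad\text{for almost every }y .
\]
Fix $s$ so large that the last sum is smaller than $\Lambda(y)$ for $|y|\le1$. Then $\delta(q)=\delta(p)=0$, and $\mu$ is invariant by \eqref{jump}.
\end{proof}

\appendix

\section{The wave kernel between two scatterers}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We have $\hat\chi(P-\lambda)\delta_q=\int\chi(t)e^{i\lambda t}e^{-itP}\delta_q\,dt$. Use a partition of unity in $t$, and a pseudodifferential one applied to $\delta_q$, to localize near a pair $(t_0,\omega_0)$. Let $\psi(t,\omega)\ge0$ be the principal symbol of the localization. If the geodesic from $\omega_0$ is not at $p$ at time $t_0$, the contribution to $S_{qp}$ is $O(\lambda^{-\infty})$.

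Otherwise we use that $e^{-itP}$ is an elliptic Fourier integral operator associated with $\phi_t$ \cite{DG}. In suitable coordinates $y$ centred at $q$ and orthonormal there, its canonical graph has a generating function \cite[Section 25.3]{Ho2}. Microlocally, the kernel is then
\[
(2\pi)^{-d}\int e^{i(\varphi(t,x,\xi)-y\cdot\xi)}\,\mathfrak a(t,x,\xi)\,d\xi .
\]
Here $\varphi$ is homogeneous of degree one in $\xi$, and
\[
\partial_t\varphi=-|\partial_x\varphi|,\qquad \phi_t(\partial_\xi\varphi,\xi)=(x,\partial_x\varphi).
\]
The amplitude $\mathfrak a$ is classical of order zero, with nonvanishing principal part $\mathfrak a_0$.

Put $y=0$ and $\xi=\lambda s\omega$. To leading order, $\Op_h(a)$ multiplies the amplitude by $a(x,s\,\partial_x\varphi)$, which confines $s$ to a compact subset of $(0,\infty)$. At $x=p$ the phase is $\lambda(t+s\varphi(t,p,\omega))$. Its critical point in $(t,s)$ is given by $t=\tilde T(\omega)$ and $s=|\partial_t\varphi|^{-1}$, where $\tilde T$ solves $\varphi(\tilde T,p,\omega)=0$. The Hessian there has determinant $-(\partial_t\varphi)^2$ and signature zero. Since
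\[
\Big(\frac\kappa{2\lambda}\Big)^2(2\pi)^{1-d}\,|\Sp^{d-1}|\,\lambda^{d-1}=1,
\]
stationary phase shows that the contribution is
\[
\int e^{i\lambda\tilde T(\omega)}\,\chi(\tilde T)\,\psi\,\mathfrak a_0\;a(p,s\,\partial_x\varphi)\,s^{d}\,d\omega+O(\lambda^{-1}).
\]
This proves the uniform bound.

By the Riemann--Lebesgue lemma, the open set $\{d\tilde T\ne0\}$ contributes $o(1)$. By Euler's identity, $d\tilde T=0$ is equivalent to $\partial_\xi\varphi=0$, that is, to $\phi_{\tilde T}\omega\in S_p^*M$. At such points $s=1$ and $(p,\partial_x\varphi)=\phi_{\tilde T}\omega$. The contribution is therefore
\begin{equation}\label{piece}
\int_{\{\phi_{\tilde T}\omega\in S_p^*M\}}e^{i\lambda\tilde T}\,\chi(\tilde T)\,\psi\,\mathfrak a_0\;a(\phi_{\tilde T}\omega)\,d\omega+o(1).
\end{equation}

Let $p=q$. By (Z), only the time $0$ contributes. There we can take $\varphi(0,x,\xi)=x\cdot\xi$ and $\mathfrak a_0=1$, which gives the formula for $S_{qq}$.

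Let $p\ne q$. Times near $0$ do not contribute. For geodesics joining $q$ to $p$, the initial direction is locally a Lipschitz function of the direction of arrival: flow backwards to a transversal hypersurface through $q$. So (Z), applied at $p$, shows that for almost every $\omega\in E_{qp}$ the only passage through $p$ in $(0,2\pi)$ is at time $T(\omega)$. Summing \eqref{piece} over the partition proves the formula for $\chi\in C_c^\infty(0,2\pi)$, with $J=\sum\psi\,\mathfrak a_0$.

We check that $J\ne0$ almost everywhere. At a density point of the domain of integration in \eqref{piece}, differentiate the identity $\partial_\xi\varphi(\tilde T(\omega),p,\omega)=0$. Using $d\tilde T=0$ and homogeneity, we get $\partial_\xi^2\varphi=0$. Principal amplitudes in two representations of the Lagrangian distribution $e^{-itP}\delta_q$ differ by a positive factor times the Maslov factor
\[
\exp\Big(\frac{i\pi}4\big(\operatorname{sgn}\partial_\xi^2\varphi-\operatorname{sgn}\partial^2_\xi\tilde\varphi\big)\Big);
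\]
see \cite[Section 25.1]{Ho2}. Hence, at almost every point of $E_{qp}$, all the $\mathfrak a_0$ involved have the same argument. Their convex combination $J$ is then nonzero.

Finally, \eqref{period} and the uniform bound give $S_{qp}(a,\chi(\cdot-2\pi))=z\,S_{qp}(a,\chi)+o(1)$. This reduces the case $\chi\in C_c^\infty(-2\pi,0)$ to the previous one.
\end{proof}

\end{document}
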